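\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zt}{\widetilde{\mathbb{Z}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\so}{\mathrm{SO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\vrm}[2]{\mathrm{VR}^{\mathrm m}(#1;#2)}
\newcommand{\avrm}[2]{\mathrm{AVR}^{\mathrm m}(#1;#2)}
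\newcommand{\cechm}[2]{\check{\mathrm C}^{\mathrm m}(#1;#2)}

\begin{document}

\title[Equivariant cohomology of circular sets and spheres]{Persistent equivariant cohomology of\\ closed subsets of the circle and of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adams, Lagoda, Moy, Sadovek, and De Saha computed the persistent $S^1$-equivariant cohomology of the Vietoris--Rips metric thickenings of the circle.
We extend their theorem in two directions.
First, for every closed subset of the circle, we identify the Vietoris--Rips filtration with an explicit filtration of joins, equivariantly for the full symmetry group.
We do the same for \v{C}ech thickenings of subsets with finitely many components, and we determine the $\Or(2)$-homotopy types of the anti-Vietoris--Rips thickenings of the circle.
Second, we obtain results at all scales in higher dimensions.
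For every odd-dimensional sphere we find the common prime factors of the relations among the characteristic classes in torus-equivariant cohomology, and for the $2$-sphere we compute the rational $\so(3)$-equivariant persistence module, up to right limits in the scale, after inverting the Pontryagin class.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we determine the equivariant homotopy types of several filtrations built on the circle and its subsets, we read off their persistent equivariant cohomology, and we apply the answers to spheres of higher dimension.

The filtrations are the following.
For a compact metric space $X$, let $\cP(X)$ be the space of finitely supported probability measures on $X$ with the optimal transport metric, which induces the weak topology.
A measure lies in the \emph{Vietoris--Rips thickening} $\vrm{X}{r}$ if its support has diameter at most $r$, and in the \emph{\v{C}ech thickening} $\cechm{X}{r}$ if its support lies in a closed ball of radius $r$ centered in $X$~\cite{AAF}.
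It lies in the \emph{anti-Vietoris--Rips thickening} $\avrm{X}{r}$ if distinct atoms are at least $r$ apart~\cite{AEMM}.
A group $G$ of isometries of $X$ acts on these spaces, and their Borel cohomology rings $H^*_G$ form a persistence module.
All spheres carry the geodesic metric of diameter $\pi$.

Let $\C_j$ be the representation of $\Or(2)$ on $\C$ in which $\lambda\in S^1$ acts by $\lambda^j$ and complex conjugation acts as usual, and let $S^1_j$ be its unit circle.
Adams, Lagoda, Moy, Sadovek, and De Saha~\cite{PEC} proved that if
\begin{equation}\label{eq:range}
\tfrac{2\pi k}{2k+1}\le r<\tfrac{2\pi(k+1)}{2k+3},
\end{equation}
then $\vrm{S^1}{r}$ is $S^1$-homotopy equivalent to $S^1_1*S^1_3*\dots*S^1_{2k+1}$, and hence
\begin{equation}\label{eq:source}
H^*_{S^1}(\vrm{S^1}{r};\Z)\cong\Z[u]/(M_k\,u^{k+1}),\qquad M_k=1\cdot3\cdots(2k+1),\quad \deg u=2.
\end{equation}

Our main theorem replaces the circle by any nonempty closed subset $X\subseteq S^1$, and it includes reflections.
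Let $0\le r<\pi$ and $j\ge1$.
Consider sequences $(I_l)_{l\in\Z}$ of compact intervals in $\R$, possibly points, such that $I_{l+2j}=I_l+2\pi$, the endpoints of $I_l$ project to $(-1)^lX$, and $I_{l+1}$ begins at least $\pi-r$ after $I_l$ ends.
The \emph{phase set} $A_j=A_j(X;r)\subseteq S^1_j$ consists of the numbers
\[
\exp\Big(\frac{\ii}{2}\sum_{l=0}^{2j-1}\big(c_l-\tfrac{l\pi}{j}\big)\Big),\qquad c_l\in I_l,
\]
obtained from all such sequences.

\begin{theorem}\label{thm:main}
Let $X\subseteq S^1$ be nonempty and closed, let $G\subseteq\Or(2)$ be its symmetry group, and let $0\le r<\pi$.
There is an $m\ge 1$ such that $A_j=S^1_j$ for $j<m$, $A_m\neq\emptyset$, and $A_j=\emptyset$ for $j>m$.
There is a $G$-homotopy equivalence
\[
\vrm{X}{r}\longrightarrow A_1*A_3*A_5*\cdots
\]
that commutes with the inclusions obtained by enlarging $r$ or $X$.
If $X$ has finitely many components, then also
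\[
\cechm{X}{r}\simeq_G A_1*A_2*A_3*\cdots,
\]
by a zigzag of $G$-homotopy equivalences commuting with these inclusions.
\end{theorem}

Thus the two thickenings are built from the same sets, and the Vietoris--Rips thickening uses those of odd index.
For $X=S^1$ we have $m=\lfloor\pi/(\pi-r)\rfloor$ and $A_m=S^1_m$.
Combining this with a separate argument for anti-Vietoris--Rips thickenings gives the next theorem.
We write
\[
R^0=H^*(B\Or(2);\Z)=\Z[x,y,p]/(2x,\,2y,\,y^2-xp),\qquad \deg x=2,\ \deg y=3,\ \deg p=4.
\]

\begin{theorem}\label{thm:circle}
There are the following ring isomorphisms, under which all persistence maps are the canonical projections.
\begin{enumerate}
\item[(a)] For $r$ as in~\eqref{eq:range},
\[
H^*_{\Or(2)}(\vrm{S^1}{r};\Z)\cong
\begin{cases}
R^0/(M_k\,p^{(k+1)/2})&\text{if $k$ is odd},\\
R^0/(M_k\,p^{k/2+1},\ y\,p^{k/2})&\text{if $k$ is even}.
\end{cases}
\]
\item[(b)] For $\frac{\pi(m-1)}{m}\le r<\frac{\pi m}{m+1}$, we have $H^*_{S^1}(\cechm{S^1}{r};\Z)\cong\Z[u]/(m!\,u^m)$.
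\item[(c)] For $\frac{2\pi}{n+1}<r\le\frac{2\pi}{n}$, we have $H^*_{S^1}(\avrm{S^1}{r};\Z)\cong\Z[u]/\big(\tfrac{n!}{\lfloor n/2\rfloor!}\,u^{\lceil n/2\rceil}\big)$.
\end{enumerate}
\end{theorem}

Parts (b) and (c) answer Questions~1 and~2 of~\cite{PEC} for metric thickenings.
Question~3 there concerns regular polygons with their dihedral symmetry, and Corollary~\ref{cor:polygon} gives the equivariant homotopy types in that case.
For $r\ge\pi$ the Vietoris--Rips and \v{C}ech thickenings are convex, so their equivariant cohomology is $H^*(BG)$.

The result one would most like is an analogue of~\eqref{eq:source} for all spheres~\cite[Question~4]{PEC}.
We do not obtain the whole ring, but we prove two theorems that hold at every scale.
Let the torus $T=(S^1)^n$ act coordinatewise on $S^{2n-1}\subseteq\C^n$.
We identify a character of $T$ with a linear form $\chi=\sum a_iu_i$ in $H^*(BT;\Z)=\Z[u_1,\dots,u_n]$, we put $\|\chi\|=\sum|a_i|$, and we call $\chi$ \emph{primitive} if $\gcd(a_1,\dots,a_n)=1$.
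The relations among the $u_i$ form the Fadell--Husseini index~\cite{FH}
\[
I(r)=\ker\big(\Z[u_1,\dots,u_n]\to H^*_T(\vrm{S^{2n-1}}{r};\Z)\big).
\]

\begin{theorem}\label{thm:odd}
Let $n\ge1$ and let $r$ be as in~\eqref{eq:range}.
The prime elements of $\Z[u_1,\dots,u_n]$ that divide every member of $I(r)$ are, up to sign, exactly the odd prime numbers at most $2k+1$ and the primitive forms $\chi$ with $\|\chi\|$ odd and at most $2k+1$.
For each such $\chi$, every member of $I(r)$ is divisible by
\[
\prod_{j\ge1\text{ odd},\ j\|\chi\|\le 2k+1} (j\chi).
\]
\end{theorem}

For $n=1$ this product is the relation in~\eqref{eq:source}.
For $S^3$ the theorem determines the radical of $I(r)\otimes\Q$, which is generated by the product of the listed forms, taken up to sign.

For $S^2$ we write $H^*(B\so(3);\Q)=\Q[p]$ with $\deg p=4$.
The proof of the next theorem uses the reflections in Theorem~\ref{thm:main}.

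\begin{theorem}\label{thm:S2}
Let $0\le r<\pi$, $m=\lfloor\pi/(\pi-r)\rfloor$, and $\ell=\lceil m/2\rceil$.
Let $Y_s=\vrm{S^2}{s}$ and $d=\ell$, or let $Y_s=\cechm{S^2}{s}$ and $d=m$.
Then
\[
\varinjlim_{s\downarrow r}H^*_{\so(3)}(Y_s;\Q)[p^{-1}]\cong
\begin{cases}
\Q[u^{\pm1}],\quad u^2=p,&\text{if }d=1,\\
\Q[p^{\pm1},a]/(a^2),\quad \deg a=d-1+2\ell,&\text{if }d\ge2,
\end{cases}
\]
where the limit is over $s>r$.
The persistence maps are isomorphisms between scales with the same $d$, and otherwise they send $a$ to $0$.
\end{theorem}

Section~\ref{sec:background} discusses earlier work and collects our tools.
In Section~\ref{sec:cohomology} we deduce Theorem~\ref{thm:circle} from the equivariant homotopy types.
These are established in Section~\ref{sec:join}, which proves Theorem~\ref{thm:main}, and in Section~\ref{sec:anti}, which treats anti-Vietoris--Rips thickenings.
Theorems~\ref{thm:odd} and~\ref{thm:S2} are proved in Section~\ref{sec:spheres}, and Section~\ref{sec:conclusion} lists what remains open.

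\section{What is \ldots\ known, and what do we use?}\label{sec:background}

Without the group action, the homotopy types of Vietoris--Rips and \v{C}ech complexes of the circle and its finite subsets are due to Adamaszek~\cite{Ad}, to Adamaszek, Adams, Frick, Peterson, and Previte-Johnson~\cite{AAFPP}, and to Adamaszek and Adams~\cite{AA}.
Moy found those of $\vrm{S^1}{r}$ in~\cite{Moy} and those of $\avrm{S^1}{r}$ in~\cite[Chapter~5]{MoyThesis}.
Besides~\cite{PEC}, the closest equivariant result we know is by Hesselholt and Madsen~\cite{HM}.
In their work on algebraic $K$-theory, they use the representations $\C_1\oplus\dots\oplus\C_d$ to describe a simplex modulo the cyclic translates of a face on consecutive vertices.
This concerns the rotation action on the suspension of the \v{C}ech complex of a regular polygon.

For higher spheres, the first new homotopy type was found in~\cite{AAF}, and the coindex of the antipodal action is studied in~\cite{LMW,Plateau}.
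M\'emoli and Wang~\cite{MW} show that the critical diameters of $S^n$ have infinitely many accumulation points when $n\ge2$.
By contrast, the Vietoris--Rips invariants in Theorems~\ref{thm:odd} and~\ref{thm:S2} change only at the critical scales of the circle.

Our proof of Theorem~\ref{thm:main} borrows the division of a measure into clusters and their averaging from~\cite{Moy}, and the recursive definition of a map to a join from~\cite{PEC}.
We apply these ideas to pairs of measures, in analogy with Dowker's theorem~\cite{Dowker} and with the complex $\mathrm{Hom}(K_2,-)$ of a graph~\cite{BK}.
Allowing arbitrary closed sets also simplifies the induction, since the attaching map at each step is an instance of the previous step for a regular polygon.

Throughout, $G$ is a compact Lie group, and \emph{$G$-equivalence} means $G$-homotopy equivalence.
We use three known facts.

\begin{lemma}\label{lem:glue}
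Let $f\colon Y\to Y'$ be a $G$-map and let $t\colon Y'\to[0,1]$ be continuous and invariant.
If $f$ is a $G$-equivalence over each of $\{t<1\}$, $\{t>0\}$, and $\{0<t<1\}$, then $f$ is a $G$-equivalence.
\end{lemma}

Here ``over $U$'' refers to the map $f^{-1}(U)\to U$.
The proof in~\cite{tD71} applies equivariantly: an invariant partition of unity identifies each space, up to $G$-equivalence, with the double mapping cylinder of its cover.

\begin{lemma}\label{lem:smale}
Let $f$ be a $G$-map between compact invariant semialgebraic subsets of orthogonal representations.
If for every closed subgroup $H$ all fibers of the map $f^H$ of fixed sets are nonempty, contractible, and semialgebraic, then $f$ is a $G$-equivalence.
\end{lemma}

Indeed, the fixed sets are compact polyhedra, so each $f^H$ is a homotopy equivalence by Smale's Vietoris theorem~\cite{Smale}.
Both spaces are $G$-ENRs by Jaworowski's criterion~\cite[Proposition~5.2.6]{tD79}, and so~\cite[Theorem~1.1]{JS} applies.

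\begin{lemma}[Bowditch~\cite{Bow}]\label{lem:bowditch}
A complete connected median metric space of finite rank has a canonical bi-Lipschitz equivalent $\mathrm{CAT}(0)$ metric.
\end{lemma}

Being canonical, this metric is preserved by isometries of the original one.
We apply the lemma to closed connected subsets of $(\R^N,\ell^1)$ that are closed under coordinatewise minimum and maximum.
Such a set is closed under the coordinatewise median, and so is a median metric space of rank at most $N$.

For a measure $\mu$ on $S^1$ we write $\hat\mu(j)=\int z^j\,d\mu(z)$.
This defines an $\Or(2)$-map to $\C_j$.

\section{Equivariant cohomology of the joins}\label{sec:cohomology}

Let $V=\C_{j_1}\oplus\dots\oplus\C_{j_d}$ with all $j_i\ge1$, and put $M=j_1\cdots j_d$.
The unit sphere is $S(V)=S^1_{j_1}*\dots*S^1_{j_d}$, and $H^*_{S^1}(S(V);\Z)=\Z[u]/(Mu^d)$ by the Gysin sequence~\cite[Theorem~6.1]{PEC}.

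\begin{proof}[Proof of Theorem~\ref{thm:circle}, assuming Theorems~\ref{thm:main} and~\ref{thm:anti}]
The three thickenings are $\Or(2)$-equivalent to spheres $S(V)$.
The weights are $1,3,\dots,2k+1$ in (a), $1,2,\dots,m$ in (b), and $\lfloor n/2\rfloor+1,\dots,n$ in (c).
This gives the rings in (b) and (c).

For (a), let $\Zt$ denote the integers twisted by the determinant.
We have
\[
R=H^*(B\Or(2);\Z)\oplus H^*(B\Or(2);\Zt)=\Z[b,e]/(2b),
\]
where $b$ and $e$ are the twisted Euler classes of the determinant and of $\C_1$, in degrees $1$ and $2$~\cite{Cadek}.
The untwisted summand $R^0$ is generated by $x=b^2$, $y=be$, and $p=e^2$.
The twisted summand is generated over $R^0$ by $b$ and $e$.
Since $H^2(B\Or(2);\Zt)=\Z e$, restriction to $S^1$ shows that $\C_j$ has Euler class $je$.
Thus $V$ has Euler class $M_ke^{k+1}$.

As $M_k$ is odd, multiplication by this class is injective on $R=\Z[e]\oplus b\,\F_2[b,e]$.
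The Gysin sequence therefore identifies $H^*_{\Or(2)}(S(V);\Z)$ with the untwisted part of $R/(M_ke^{k+1})$.
The untwisted part of the ideal is generated by $M_ke^{k+1}$ if $k$ is odd, and by $M_ke^{k+2}$ and $be^{k+1}$ if $k$ is even.

In each case the ring is a quotient of $H^*(BG)$ and the persistence maps are $H^*(BG)$-algebra maps, so they are the projections.
\end{proof}

For a finite set the thickenings are the usual simplicial complexes.
For a regular $n$-gon they change only at multiples of $2\pi/n$.

\begin{corollary}\label{cor:polygon}
Let $X$ be the set of $n$-th roots of unity and let $G$ be the dihedral group of order $2n$.
Let $r=2\pi h/n$ for an integer $0\le h<n/2$, and put $q=n-2h$ and $m=\lfloor n/q\rfloor$.
Then
\[
\cechm{X}{r}\simeq_G S^1_1*\dots*S^1_{m-1}*A_m,
\]
where $A_m\subseteq S^1_m$ is the set of $q$-th roots of unity if $q\mid n$, and is all of $S^1_m$ otherwise.
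The factors of odd index give $\vrm{X}{r}$.
\end{corollary}

\begin{proof}
The gaps between consecutive intervals $I_l$ lie in $\frac{\pi q}{n}+\frac{2\pi}{n}\Z_{\ge0}$.
If $jq>n$, there is no admissible sequence.
If $jq=n$, the intervals are evenly spaced points, so $A_j=\{z^j:z\in X\}$.
If $jq<n$, admissible sequences of points exist, and each has a gap of length at least $\frac{\pi q}{n}+\frac{2\pi}{n}$.
The point preceding this gap can be widened to an interval of length $2\pi/n$ and then replaced by its right endpoint.
Repeating this moves the phase continuously around the whole circle.
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}[Cohomology for general $X$]
Every join in Theorem~\ref{thm:main} has the form $S(V)*A$ with $A$ nonempty.
Its cone pair is $(D(V),S(V))\times(CA,A)$, so the Thom isomorphism gives an exact sequence
\[
\cdots\to H^{i-2d}_G(CA,A;\Zt^{\otimes d})\to H^i(BG;\Z)\to H^i_G(S(V)*A;\Z)\to\cdots.
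\]
The first map forgets the subspace $A$ and multiplies by $Me^d$.
When $A$ is the finite set in Corollary~\ref{cor:polygon}, the left-hand term is the cohomology of $G$ relative to a dihedral subgroup of order $2m$.
\end{remark}

\section{Equivariant homotopy equivalence $\vrm{X}{r}\simeq_G A_1*A_3*A_5*\cdots$}\label{sec:join}

We prove one theorem about pairs of measures and deduce both halves of Theorem~\ref{thm:main} from it.

\subsection{Background and notation}

Fix nonempty closed sets $X_0,X_1\subseteq S^1$ and $0<\gamma\le\pi$, and put
\[
Z=Z(X_0,X_1;\gamma)=\{(\mu_0,\mu_1)\in\cP(X_0)\times\cP(X_1): d(\supp\mu_0,\supp\mu_1)\ge\gamma\}.
\]
We say that the atoms of $\mu_0$ have color $0$ and those of $\mu_1$ have color $1$.
Let $\Gamma=\Or(2)\times\Z/2$, where the second factor exchanges the colors and acts on each $S^1_j$ by $-1$.
Until Section~\ref{ssec:deduce}, $G\subseteq\Gamma$ is the stabilizer of $(X_0,X_1)$.
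It is finite unless $X_0=X_1=S^1$.

Lift $\zeta\in Z$ to a pair of $2\pi$-periodic measures on $\R$.
The atoms fall into maximal consecutive blocks of one color, called \emph{clusters}.
Number them $\zeta_l$, $l\in\Z$, from left to right, so that $\zeta_l$ has color $l\bmod2$.
The numbering is unique up to an even shift.
We have $\zeta_{l+2j}=\zeta_l+2\pi$ for a unique $j$, the \emph{rank} of $\zeta$, and $1\le j\le\pi/\gamma$.
The cluster masses $w_l$ form a point in the relative interior of
\[
Q_j=\Big\{(w_l)_{l\in\Z/2j}: w_l\ge0,\ \sum_{l\text{ even}}w_l=\sum_{l\text{ odd}}w_l=1\Big\}.
\]
Let $Z_m\subseteq Z$ consist of the pairs of rank at most $m$.
Let $B_j$ consist of the \emph{balanced} pairs of rank $j$, those with all $w_l=1/j$.

\begin{lemma}\label{lem:continuous}
The clusters vary continuously on the set of pairs of rank exactly $m$.
The function $t\colon Z_m\to[0,1]$ equal to $m\min_l w_l$ in rank $m$, and to $0$ in lower rank, is continuous.
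\end{lemma}

\begin{proof}
Let $\zeta^n\to\zeta$, where $\zeta$ has rank $j$.
Call an atom of $\zeta^n$ \emph{near} if it is within $\gamma/3$ of an atom of $\zeta$.
For large $n$, each atom of $\zeta$ has an atom of $\zeta^n$ of the same color within $\gamma/3$, and therefore none of the other color.
So the near atoms, taken by themselves, form $2j$ clusters per period, which converge to those of $\zeta$.
The total mass of the other atoms tends to $0$.
Hence $\zeta^n$ has rank at least $j$.
If its rank is $j$, then each of its clusters contains exactly one cluster of near atoms.
If its rank is larger, then one of its clusters contains no near atom.
Both claims follow.
\end{proof}

Let $\tilde X_l\subseteq\R$ be the preimage of $X_{l\bmod 2}$.
For a sequence $c=(c_l)_{l\in\Z}$, let $c_l^-\le c_l\le c_l^+$ be the nearest points of $\tilde X_l$ on either side of $c_l$, both equal to $c_l$ if $c_l\in\tilde X_l$.
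Define
\[
L_j=\{c: c_{l+2j}=c_l+2\pi\text{ and }c_l^++\gamma\le c_{l+1}^-\text{ for all }l\},
\qquad
s(c)=\frac12\sum_{l=0}^{2j-1}\Big(c_l-\frac{l\pi}{j}\Big).
\]
We regard $L_j$ as a subset of $(\R^{2j},\ell^1)$.
The functions $c_l^+$ and $c_l^-$ are nondecreasing in $c_l$, and are lower and upper semicontinuous respectively.
So $L_j$ is closed, and is closed under coordinatewise minimum and maximum.
Since $0\le c_{l+1}-c_l\le2\pi$, the map $s\colon L_j\to\R$ is proper.
Put $A_j=\exp(\ii s(L_j))$, a closed subset of $S^1_j$.
For $(X_0,X_1,\gamma)=(X,-X,\pi-r)$ this is the phase set of the introduction.

Let $\hat G$ be the group of transformations
\[
(gc)_l=\epsilon\, c_{\epsilon l+a}+\alpha\qquad(\epsilon=\pm1,\ a\in\Z,\ \alpha\in\R)
\]
for which the isometry $x\mapsto\epsilon x+\alpha$, together with $a$ exchanges of color, defines an element of $G$.
It acts on $L_j$ by isometries that preserve or reverse the coordinatewise order.
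The kernel $\Lambda$ of $\hat G\to G$ consists of the even shifts of the index.
A direct computation gives
\begin{equation}\label{eq:equivariance}
s(gc)=\epsilon s(c)+j\alpha+\epsilon a\pi.
\end{equation}
If $\zeta$ has rank $j$, the barycenters of its clusters form a sequence $c\in L_j$.
By~\eqref{eq:equivariance}, the \emph{phase} $\theta(\zeta)=\exp(\ii s(c))\in A_j$ is well defined and $G$-equivariant.

\subsection{Definition of $\Phi_m$ and first properties}

Put $J_m=A_1*\dots*A_m$.
For $\zeta$ of rank $m$, let $\zeta^b\in B_m$ be obtained by rescaling each cluster to mass $1/m$.
If $t=t(\zeta)<1$, then
\[
\zeta=(1-t)\zeta'+t\zeta^b
\]
defines a pair $\zeta'\in Z_{m-1}$, because a lightest cluster has been removed.
For $\zeta\in Z_{m-1}$ put $\zeta'=\zeta$.
Define $\Phi_m\colon Z_m\to J_m$ by $\Phi_1=\theta$ and
\[
\Phi_m(\zeta)=(1-t)\,\Phi_{m-1}(\zeta')+t\,\theta(\zeta),
\]
where terms with coefficient zero are omitted.
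By Lemma~\ref{lem:continuous}, $\zeta'$ is continuous on $\{t<1\}$ and $\theta$ is continuous on $\{t>0\}$.
So $\Phi_m$ is a continuous $G$-map extending $\Phi_{m-1}$.
Its formula does not involve $X_0$, $X_1$, or $\gamma$.

\begin{theorem}\label{thm:pairs}
For all $X_0$, $X_1$, $\gamma$, and $m$, the map $\Phi_m\colon Z_m\to J_m$ is a $G$-equivalence.
\end{theorem}

The proof rests on two properties of the phase sets.

\begin{lemma}\label{lem:full}
If $A_m\ne\emptyset$ and $j<m$, then $A_j=S^1_j$.
\end{lemma}

\begin{proof}
Choose $c\in L_m$ and put $x_l=c_l^-$.
Let $(a_l)$ be an increasing sequence of integers with $a_l\equiv l\pmod 2$ and $a_{l+2j}=a_l+2m$.
Then $(x_{a_l})\in L_j$.
As $j<m$, there is an $l$ with $a_{l+1}-a_l\ge3$.
We can move the $l$-th coordinate and its periodic copies from $x_{a_l}$ to $x_{a_l+2}$ inside $L_j$, arriving at another sequence of the same kind.
Repeating this gives a path along which $s$ tends to infinity.
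\end{proof}

\begin{lemma}\label{lem:phase}
The map $\theta\colon B_j\to A_j$ is a $G$-equivalence.
\end{lemma}

\begin{proof}
Write $L=L_j$, which we may assume nonempty.
The barycenter map $B_j\to L/\Lambda$ has an equivariant section, whose $l$-th cluster is the measure on $\{c_l^-,c_l^+\}$ with mass $1/j$ and barycenter $c_l$.
This section is continuous: the average of a continuous function over that cluster is its linear interpolation across the gaps of $\tilde X_l$, evaluated at $c_l$.
Any cluster with barycenter $c_l$ contains $c_l^\pm$ in its convex hull.
So the linear homotopy from a balanced pair to the corresponding value of the section stays in $B_j$.
It remains to show that $s\colon L\to s(L)$ is a $\hat G$-homotopy equivalence, and then to divide by $\Lambda$.

If $X_0=X_1=S^1$, then $L$ is convex, $x\mapsto((x+l\pi)/j)_l$ is an equivariant section of $s$, and we are done.
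So assume that $G$ is finite.

We claim that each fiber of $s$ lies in one component of $L$.
Suppose first that $c\le c'$ in $L$ and that $c_l=c'_l$ for some $l$.
Lower $c'_{l+1}$ to $c_{l+1}$, then $c'_{l+2}$ to $c_{l+2}$, and so on through one period.
The moving coordinate always has its left neighbor from $c$ and its right neighbor from $c'$, so this path stays in $L$.
Now if $s(c)=s(c')$, then $\min(c,c')$ shares a coordinate with $c$ and a coordinate with $c'$, which proves the claim.
Since $s$ is proper, it follows that the components of $L$ are the preimages of the components of $s(L)$.

Each component $C$ of $L$ is closed under minimum and maximum, because the image of $C\times C$ under either operation is connected and contains $C$.
Give each component the $\mathrm{CAT}(0)$ metric of Lemma~\ref{lem:bowditch}.
These metrics are preserved by $\hat G$.

Suppose that $s(L)=\R$, so that $L$ is connected.
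Subdivide $\R$ invariantly into edges.
The vertex stabilizers are finite and hence have fixed points in $L$.
We can therefore map the vertices equivariantly to $L$, and extend along geodesics to a $\hat G$-map $\sigma\colon\R\to L$.
Geodesic homotopies give $\sigma s\simeq\id$ and $s\sigma\simeq\id$ equivariantly.

Otherwise, by periodicity, each component $I$ of $s(L)$ is a compact interval, possibly a point.
The compact lattice $s^{-1}(I)$ has a least and a greatest element, and these are its only points over the endpoints of $I$.
Let $\sigma|_I$ be the constant-speed geodesic from the least to the greatest.
Then $\sigma\colon s(L)\to L$ is equivariant, and we use geodesic homotopies in each component as before.
They fix the endpoints of each $I$ and the points over them.

It remains to check continuity across components in this last case.
Let $x_n\to x$ in $s(L)$, with $x_n$ in components $I_n$ not containing $x$.
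Then $x$ is an endpoint of its component, so $s^{-1}(x)$ is a single point.
Each component occurs only finitely often among the $I_n$, so $I_n$ shrinks to $x$.
By properness, $s^{-1}(I_n)$ shrinks to $s^{-1}(x)$.
This proves that $\sigma$ and both homotopies are continuous.
\end{proof}

\subsection{Proof of the equivalence for pairs}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
We induct on $m$, for all $(X_0,X_1,\gamma)$ at once.
Since $Z_1=B_1$, the case $m=1$ is Lemma~\ref{lem:phase}.
Let $m\ge2$.
We may assume that $A_m\neq\emptyset$.
Then $\gamma\le\pi/m$, and Lemma~\ref{lem:full} gives $J_{m-1}=S^1_1*\dots*S^1_{m-1}$.
We apply Lemma~\ref{lem:glue} to the last join coordinate $t$.

Over $\{t<1\}$, decreasing $t$ to $0$ deforms the source and the target onto $Z_{m-1}$ and $J_{m-1}$, and the inductive hypothesis applies.
Over $\{t>0\}$, increasing $t$ to $1$ deforms them onto $B_m$ and $A_m$, and Lemma~\ref{lem:phase} applies.

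Let $E$ be the space of pairs $(\beta,w)$, where $\beta\in B_m$ and $w\in\partial Q_m$ assigns new masses to the clusters of $\beta$.
Let $\varphi(\beta,w)$ be the value of $\Phi_{m-1}$ on the reweighted pair.
Over $\{0<t<1\}$, the map $\Phi_m$ is the product of the identity of $(0,1)$ with
\[
(\varphi,\theta)\colon E\longrightarrow J_{m-1}\times A_m.
\]
If $c$ is the barycenter sequence of $\beta$, move all atoms of its $l$-th cluster linearly to $(s(c)+l\pi)/m$.
The gaps between clusters remain at least $\gamma$.
The atoms may leave $X_0$ and $X_1$, but $\Phi_{m-1}$ is defined on $Z_{m-1}(S^1,S^1;\gamma)$ with the same target $J_{m-1}$.
So this motion gives a $G$-homotopy from $\varphi$ to a map $\varphi'$, obtained by evaluating $\Phi_{m-1}$ on weighted regular polygons.

The alternately colored regular $2m$-gons form one orbit $\Gamma/H$, which the phase identifies with $S^1_m$.
Thus $E$ is the pullback of $\Gamma\times_H\partial Q_m\to\Gamma/H$ along $\theta\colon B_m\to S^1_m$.
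Let $X_0',X_1'$ be the color classes of the base polygon, whose stabilizer is $H$.
Then
\[
\partial Q_m=Z_{m-1}(X_0',X_1';\gamma).
\]
By the inductive hypothesis and Lemma~\ref{lem:full} for this polygon, $\Phi_{m-1}\colon\partial Q_m\to J_{m-1}$ is an $H$-equivalence.
Hence
\[
\Gamma\times_H\partial Q_m\longrightarrow\Gamma\times_HJ_{m-1}\cong J_{m-1}\times\Gamma/H
\]
is a fiberwise $\Gamma$-equivalence with base $\Gamma/H$.
Its pullback to $B_m$ is $(\varphi',\pr)\colon E\to J_{m-1}\times B_m$, which is therefore a $G$-equivalence.
Composing with $\id\times\theta$ and using Lemma~\ref{lem:phase}, we see that $(\varphi',\theta)$ is a $G$-equivalence, and so is $(\varphi,\theta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:deduce}

Let $G\subseteq\Or(2)$ again be the symmetry group of $X$, and take $Z=Z(X,-X;\gamma)$ with $\gamma=\pi-r$.
The set $A_1$ is nonempty and $A_j$ is empty for $j>\pi/\gamma$, so Lemma~\ref{lem:full} gives the first assertion.
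Theorem~\ref{thm:pairs} gives an equivalence $\Phi\colon Z\to A_1*A_2*\cdots$ that commutes with enlarging $r$ or $X$.

\smallskip\noindent\emph{The Vietoris--Rips thickening.}
Let $\tau\in\Gamma$ rotate by $\pi$ and exchange the colors.
It is central and stabilizes $(X,-X)$, so $\Phi$ restricts to a $G$-equivalence of $\tau$-fixed sets.
A fixed pair consists of a measure and its antipodal image.
Since $d(x,-y)=\pi-d(x,y)$, we have $Z^\tau=\vrm{X}{r}$.
On $S^1_j$ the element $\tau$ acts by $(-1)^{j+1}$, so its fixed set in the join is $A_1*A_3*\cdots$.

\smallskip\noindent\emph{The \v{C}ech thickening.}
Let $X$ have finitely many components.
The projection $\pr(\mu_0,\mu_1)=\mu_0$ maps $Z$ onto $Y=\cechm{X}{r}$, and it suffices to prove that it is a $G$-equivalence.
Let $Z^{(n)}$ and $Y^{(n)}$ be the subspaces in which each measure has at most $n$ atoms.
A probability measure with at most $n$ atoms is determined by $\hat\mu(1),\dots,\hat\mu(n)$, by the Vandermonde determinant.
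These coordinates exhibit $Z^{(n)}$ and $Y^{(n)}$ as compact semialgebraic subsets of representations.

For $\mu\in Y$, the set $F_\mu$ of points of $-X$ at distance at least $\gamma$ from $\supp\mu$ is a nonempty proper closed subset of $S^1$.
It has at most $\pi/\gamma+|\pi_0(X)|$ components.
Take $n$ larger than this number.
If $\mu\in Y^{(n)}$ is fixed by $H$, then the fiber of $\pr^H$ over $\mu$ consists of the $H$-invariant measures on $F_\mu$ with at most $n$ atoms.
Sliding each component of $F_\mu$ to its midpoint deforms this fiber onto a nonempty convex set.
By Lemma~\ref{lem:smale}, $Z^{(n)}\to Y^{(n)}$ is a $G$-equivalence for all large $n$.

We now deform $Z$ and $Y$ into these subspaces.
Choose a real trigonometric polynomial of mean zero that is positive outside an open arc of length $2\gamma$, and let $n_0$ be its degree.
Integrating a suitable rotation of it shows that each $\mu\in Y$ has $\hat\mu(j)\ne0$ for some $1\le j\le n_0$.
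Choose an integer $q$ such that $4\pi/q$ is positive and smaller than $\gamma$ and than the length of every complementary arc of $X$.

If $\hat\mu(j)\neq0$, consider the piecewise linear hat functions $\psi$ centered at the solutions of $z^{jq}=(\hat\mu(j)/|\hat\mu(j)|)^q$.
They form a partition of unity with supports of length at most $4\pi/q$.
For a measure $\nu$, let $\kappa^\mu_j\nu$ be obtained by concentrating each piece $\psi\nu$ at its barycenter in that short arc.
Let $\kappa^\mu\nu$ be the average of the measures $\kappa_j^\mu\nu$, $1\le j\le n_0$, with weights proportional to $|\hat\mu(j)|$.
This is continuous and equivariant in $(\mu,\nu)$, and it has at most $qn_0^2$ atoms.

Put $h(\mu)=\kappa^\mu\mu$ and $\tilde h(\mu,\nu)=(\kappa^\mu\mu,\kappa^\mu\nu)$.
By the choice of $q$, each new atom lies in $X$ or $-X$, as its color requires, and in the convex hull of an old cluster of the same color.
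So for large $n$ we have maps $h\colon Y\to Y^{(n)}$ and $\tilde h\colon Z\to Z^{(n)}$, whose composites with the inclusions are linearly $G$-homotopic to the identities.
Moreover $\pr\circ\tilde h=h\circ\pr$.
In the $G$-homotopy category, $Z\to Y$ is thus a retract of the isomorphism $Z^{(n)}\to Y^{(n)}$, and is itself an isomorphism.
\qed

\section{Equivariant homotopy equivalence $\avrm{S^1}{r}\simeq_{\Or(2)}S^1_{\lfloor n/2\rfloor+1}*\dots*S^1_n$}\label{sec:anti}

Put $U_n=\bigoplus_{n/2<j\le n}\C_j$ and $\Psi_n(\mu)=(\hat\mu(j))_{n/2<j\le n}\in U_n$.

\begin{theorem}\label{thm:anti}
For $\frac{2\pi}{n+1}<r\le\frac{2\pi}{n}$, the map $\Psi_n$ is an $\Or(2)$-equivalence $\avrm{S^1}{r}\to U_n\setminus\{0\}$.
\end{theorem}

For $0<r\le2\pi/n$, let $W_n(r)$ be the compact space of measures in $\avrm{S^1}{r}$ with at most $n$ atoms, and put $D_n=W_n(2\pi/n)$.
In the range of the theorem, $\avrm{S^1}{r}=W_n(r)$.
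Let $t\colon W_n(r)\to[0,1]$ be $n$ times the smallest mass if there are $n$ atoms, and $0$ otherwise.
It is continuous because the atoms are uniformly separated.

\begin{lemma}\label{lem:W}
The inclusion $D_n\subseteq W_n(r)$ is an $\Or(2)$-equivalence.
\end{lemma}

\begin{proof}
For $n=1$ the spaces are equal.
For $n\ge2$ we use Lemma~\ref{lem:glue}.
Over $\{t<1\}$, subtracting equal masses from all $n$ atoms and renormalizing reduces the inclusion to $W_{n-1}(2\pi/n)\subseteq W_{n-1}(r)$.
This is an equivalence, since by induction $D_{n-1}$ includes into both spaces as an equivalence.
Over the other two sets, move the $n$ atoms linearly to the regular $n$-gon with the same sum of lifted angles.
This is an equivariant deformation retraction that preserves $t$.
\end{proof}

The next lemma is an argument of linear programming type.
Its kernel is a periodic analogue of $\sin^2(\pi x)/(1-x^2)$; compare the sign uncertainty problems in~\cite{CG}.

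\begin{lemma}\label{lem:sign}
Let $n\ge2$ and $\mu\in D_n$.
If $\hat\mu(j)=0$ for $n/2<j<n$, then $\mu$ is supported on a regular $n$-gon.
If $\Psi_{n-1}(\mu)=0$, then $\mu$ is the uniform measure on a regular $n$-gon.
\end{lemma}

\begin{proof}
The first claim is clear for $n=2$.
For $n\ge3$, put $\beta=2\pi/n$ and $K(x)=\sum_{j=1}^{n-1}\sin(j\beta)\cos(jx)$.
The recurrence $\sin((j+1)\beta)+\sin((j-1)\beta)=2\cos\beta\sin(j\beta)$ gives
\[
2(\cos x-\cos\beta)K(x)=\sin\beta\,(1-\cos nx).
\]
Also $K(0)=K(\pm\beta)=0$.
So $K(x)\le0$ for $\beta\le|x|\le\pi$, with equality only for $x\in\beta\Z$.
Under the hypothesis,
\[
0\le\sum_{j=1}^{n-1}\sin(j\beta)\,|\hat\mu(j)|^2=\iint K(x-x')\,d\mu(x)\,d\mu(x')\le0.
\]
Hence all differences of atoms lie in $\beta\Z$.

If $\Psi_{n-1}(\mu)=0$, then $\hat\mu(j)=0$ for $n/2\le j<n$, and the first claim applies.
On a regular $n$-gon we have $|\hat\mu(j)|=|\hat\mu(n-j)|$.
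Thus $\hat\mu(j)=0$ for $0<j<n$, and $\mu$ is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
By Lemma~\ref{lem:sign} applied with $n+1$, the map $\Psi_n$ does not vanish on $W_n(2\pi/(n+1))$.
By Lemma~\ref{lem:W}, it suffices to prove that it is an equivalence on $D_n$.
This is clear for $n=1$.
Let $n\ge2$.
By induction and Lemma~\ref{lem:W}, $\Psi_{n-1}$ is an equivalence on $D'=W_{n-1}(2\pi/n)\subseteq D_n$.

Write the elements of $U_{n-1}\oplus\C_n$ as $(v,w)$ if $n$ is odd, and as $(z,v,w)$ if $n$ is even.
Here $z\in\C_{n/2}$, $v\in\bigoplus_{n/2<j<n}\C_j$, and $w\in\C_n$.
Let $\Omega$ be the set of nonzero elements, subject for even $n$ to the condition $z^2\bar w\in[0,\infty)$.
Define
\[
\Theta\colon D_n\to\Omega,\qquad\Theta(\mu)=\big(\Psi_{n-1}(\mu),\ t(\mu)\hat\mu(n)\big).
\]
This takes values in $\Omega$, because every measure in $D_n$ with $t>0$ is supported on a regular $n$-gon.
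We apply Lemma~\ref{lem:glue} to $\Theta/|\Theta|$ and to the function $|w|$ on the set $S\Omega$ of unit vectors in $\Omega$.

Over $\{|w|<1\}$, the source is $\{t<1\}$.
Source and target deform onto $D'$ and $S(U_{n-1})$, where the map is an equivalence.

Next, fix $w_0\in S^1$ and consider the simplex of measures on the $n$-th roots of $w_0$.
By discrete Fourier inversion, $\Psi_{n-1}$ embeds this simplex affinely, sending its center to $0$.
The image spans $U_{n-1}$ if $n$ is odd, and spans the real hyperplane $\{z^2\bar w_0\in[0,\infty)\}$ if $n$ is even.
Thus $\Theta$ maps the simplex to the cone with apex $(0,w_0)$ over the boundary of this image.
After normalization, the open simplex maps bijectively to $\{w\in(0,\infty)w_0\}\subseteq S\Omega$.
Letting $w_0$ vary and using compactness of $D_n$, we see that $\Theta/|\Theta|$ is a homeomorphism over $\{|w|>0\}$, and so also over $\{0<|w|<1\}$.
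Hence $\Theta$ is an equivalence.

For odd $n$, we have $\Omega=U_n\setminus\{0\}$, and we let $\rho$ be the identity.
For even $n$, the homotopy $(\lambda z,\,v,\,w+(1-\lambda^2)z^2)$, $0\le\lambda\le1$, stays in $\Omega$.
It is an equivariant deformation retraction onto $U_n\setminus\{0\}$, with retraction $\rho(z,v,w)=(v,w+z^2)$.
In both cases $\rho\Theta$ is an equivalence with the same $v$-coordinate as $\Psi_n$.
Where $v=0$, Lemma~\ref{lem:sign} shows that $\mu$ lies on a regular $n$-gon.
There $|\hat\mu(n)|=1$, and the last coordinate of $\rho\Theta(\mu)$ is a positive multiple of $\hat\mu(n)$.
The linear homotopy from $\rho\Theta$ to $\Psi_n$ therefore avoids $0$.
\end{proof}

\section{Persistent equivariant cohomology of higher spheres}\label{sec:spheres}

If $Y_r$ is a Vietoris--Rips or \v{C}ech thickening of a sphere, let $\bar Y_r\supseteq Y_r$ be the space of all Borel probability measures whose supports satisfy the same condition.
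It is compact in the weak topology.
This allows us to use the standard argument behind the localization theorem~\cite{Hsiang}.

\begin{lemma}\label{lem:euler}
Let a torus $T$ act on a compact metric space $C$.
For each $c\in C$, choose a character $\chi_c$ that is trivial on the stabilizer of $c$.
Then some finite product of the $\chi_c$ vanishes in $H^*_T(C;\Z)$.
\end{lemma}

\begin{proof}
By Tietze extension and averaging, the map $gc\mapsto\chi_c(g)$ extends to a $T$-map from $C$ to the representation $\chi_c$.
Finitely many of these maps have no common zero.
The Euler class of the corresponding direct sum therefore vanishes in $H^*_T(C;\Z)$.
\end{proof}

\subsection{Odd-dimensional spheres}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $Y_r=\vrm{S^{2n-1}}{r}$ and $\gamma=\pi-r$.
An odd number is at most $\pi/\gamma$ if and only if it is at most $2k+1$.

We first prove the divisibility statement.
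Let $\chi=\sum a_iu_i$ be primitive, with $N=\|\chi\|$ odd and at most $2k+1$.
Let $O$ be the $T$-orbit of $z=(\sqrt{|a_i|/N})_i$, and define $f\colon O\to S^1$ by $f(gz)=\chi(g)$.
We claim that
\begin{equation}\label{eq:orbit}
d(x,-y)\ge \tfrac1N\, d(f(x),-f(y))\qquad\text{for }x,y\in O.
\end{equation}
Write $y=(e^{\ii\vartheta_i})_i\cdot x$.
Let $\phi_1,\dots,\phi_N$ list the angles $\operatorname{sgn}(a_i)(\vartheta_i+\pi)$, each repeated $|a_i|$ times.
Then $\langle x,-y\rangle=\frac1N\sum_l\cos\phi_l$.
Since $N$ is odd, $\sum_l\phi_l$ is congruent modulo $2\pi$ to an angle $\psi$ with $|\psi|=d(f(x),-f(y))$.
The cyclic shift $P$ of $\C^N$ with weights $e^{\ii\phi_l}$ is unitary and satisfies $P^N=e^{\ii\psi}\id$.
Its eigenvalues therefore have real part at most $\cos(\psi/N)$.
Evaluating its quadratic form at the constant unit vector gives $\frac1N\sum_l\cos\phi_l\le\cos(\psi/N)$, which proves~\eqref{eq:orbit}.

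By~\eqref{eq:orbit}, the space
\[
Y'=\{\mu\in\cP(O): f_*\mu\in\vrm{S^1}{\pi-N\gamma}\}
\]
is a $T$-invariant subspace of $Y_r$.
As $\chi$ is primitive, $f$ has a continuous section.
This section and a linear homotopy show that the $T$-map $f_*\colon Y'\to\vrm{S^1}{\pi-N\gamma}$ is an ordinary homotopy equivalence.
It thus induces an isomorphism on $H^*_T$.
By Theorem~\ref{thm:main}, its target is $T$-equivalent to the unit sphere in the sum of the characters $j\chi$ with $j$ odd and $jN\le2k+1$.
By the Gysin sequence, the kernel of $H^*(BT)\to H^*_T(Y')$ is generated by $\prod_j(j\chi)$, and this kernel contains $I(r)$.
Taking $\chi=u_1$ also shows that each odd prime number at most $2k+1$ divides every member of $I(r)$.

Conversely, let a prime element $\varpi$ divide every member of $I(r)$.
By Lemma~\ref{lem:euler} applied to $\bar Y_r$, there is a measure $\mu\in\bar Y_r$ with stabilizer $K$ such that $\varpi$ divides every character trivial on $K$.
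Otherwise we would obtain a product in $I(r)$ with no factor divisible by $\varpi$.
The support of $\mu$ contains a $K$-orbit, which has diameter at most $r<\pi$.
In particular $-1\notin K$, so some nonzero character is trivial on $K$.
Hence $\varpi$ is, up to sign, a prime number or a primitive linear form.

If $\varpi$ is a prime number, then $K$ contains the scalar $\varpi$-th roots of unity.
So $\varpi$ is odd and $\pi-\pi/\varpi\le r$, that is, $\varpi\le2k+1$.

If $\varpi=\chi=\sum a_iu_i$, then $K\supseteq\ker\chi$.
Since $-1\notin K$, the number $N=\|\chi\|$ is odd.
Put $\vartheta=\pi-\pi/N$, and choose signs $\epsilon_i$ with $\epsilon_ia_i=|a_i|$.
The element $(e^{\ii\epsilon_i\vartheta})_i$ lies in $\ker\chi$ and moves every point of the sphere by exactly $\vartheta$.
Hence $\vartheta\le r$, that is, $N\le2k+1$.
\end{proof}

\subsection{The $2$-sphere}

\begin{proof}[Proof of Theorem~\ref{thm:S2}]
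We use rational coefficients.
Let $G=\so(3)$, let $T$ be the circle of rotations about the vertical axis, and let $W$ be the Weyl group.
Then $H^*_G=(H^*_T)^W$, $H^*(BT)=\Q[u]$, $p=u^2$, and the generator of $W$ sends $u$ to $-u$.
We will use repeatedly that if $\mu\in\bar Y_s$, then every probability measure supported in the closed $\varepsilon$-neighborhood of $\supp\mu$ lies in $\bar Y_{s+2\varepsilon}$.

\smallskip\noindent\emph{Step 1: passing to Borel measures.}
Choose a finite partition of unity $\{\psi_x\}$ on $S^2$, with $\psi_x$ supported within $\varepsilon$ of $x$, and put $\kappa(\mu)=\sum_x(\int\psi_x\,d\mu)\delta_x$.
With Milnor's join model for $EG$, the formula
\[
\Big(\sum_i t_ig_i,\ \mu\Big)\longmapsto\Big(\sum_it_ig_i,\ \sum_it_i\,g_i\kappa(g_i^{-1}\mu)\Big)
\]
defines a $G$-map $EG\times\bar Y_s\to EG\times Y_{s+2\varepsilon}$.
Its composites with the inclusions $Y\subseteq\bar Y$, on either side, are linearly $G$-homotopic to the maps that increase the scale.
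Since $\varepsilon$ is arbitrary, $H^*_G(\bar Y_s)\to H^*_G(Y_s)$ is an isomorphism in the limit $s\downarrow r$.

\smallskip\noindent\emph{Step 2: localization.}
For $\mu\in\bar Y_s$, put
\[
w_\mu(x)=\min_{g\in T}\int\max\{0,\varepsilon-d(gx,y)\}\,d\mu(y),\qquad \omega(\mu)=\int w_\mu\,d\mu.
\]
The function $w_\mu(x)$ is jointly continuous and is $T$-invariant in each variable separately.
The continuous function $\omega$ is positive on the compact fixed set $\bar Y_s^T$, so it exceeds some $\eta>0$ there.
Put $U=\{\omega>0\}$ and $C=\{\omega\le\eta\}$.
The set $C$ is compact and has no fixed points, so $u$ is nilpotent in $H^*_T(C)$ by Lemma~\ref{lem:euler}.
By excision, $H^*_T(\bar Y_s,U)=H^*_T(C,C\cap U)$, which is a module over $H^*_T(C)$.
Hence $H^*_T(\bar Y_s)[u^{-1}]\cong H^*_T(U)[u^{-1}]$.

For $\mu\in U$, let $\rho(\mu)$ be the $T$-average of $w_\mu\mu/\omega(\mu)$.
Its support lies in the closure of $\{w_\mu>0\}$, and so within $\varepsilon$ of $\supp\mu$.
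Thus $\rho\colon U\to\bar Y^T_{s+2\varepsilon}$ is linearly $T$-homotopic to the inclusion inside $\bar Y_{s+2\varepsilon}$.
This homotopy keeps fixed measures in the fixed set.
It follows that the $W$-equivariant restriction map
\[
H^*_T(\bar Y_s)[u^{-1}]\longrightarrow\Q[u^{\pm1}]\otimes H^*(\bar Y_s^T)
\]
is an isomorphism in the limit $s\downarrow r$.

\smallskip\noindent\emph{Step 3: the fixed set.}
Identify a great circle through the poles with $S^1$, so that the poles are $\pm1$.
The $T$-invariant measures on $S^2$ and the conjugation-invariant measures on $S^1$ both correspond to measures on the interval of latitudes.
The farthest point of a circle of latitude from a point of $S^1$ can be taken on $S^1$.
So this correspondence preserves the diameter and the circumradius of the support.
The generator of $W$ acts on $S^1$ as rotation by $\pi$.

A map $\kappa$ as in Step~1, chosen on $S^1$ to commute with conjugation, shows that in the limit we may restrict to finitely supported measures.
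We are left with the fixed set of conjugation in $\vrm{S^1}{s}$ or in $\cechm{S^1}{s}$.
By Theorem~\ref{thm:main}, for $s$ slightly larger than $r$ this is equivalent to the join of the sets $\{\pm1\}\subseteq S^1_j$, over the odd $j\le m$ or over all $j\le m$ respectively.
This join is $S^{d-1}$.
Rotation by $\pi$ acts on the $j$-th factor by $(-1)^j$, and so has degree $(-1)^\ell$.

The ring in the theorem is therefore $(\Q[u^{\pm1}]\otimes H^*(S^{d-1}))^W$.
If $d=1$, then $W$ exchanges the two points and we get $\Q[u^{\pm1}]$.
If $d\ge2$, the invariants are generated over $\Q[p^{\pm1}]$ by $1$ and $a=u^\ell\otimes[S^{d-1}]$.
By the naturality in Theorem~\ref{thm:main}, the persistence maps are induced by the standard inclusions of these spheres.
Such an inclusion kills the top cohomology class whenever the dimensions differ.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The equivariant homotopy type of the Vietoris--Rips filtration is now known for every closed subset of the circle.
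For spheres of dimension at least two, our results describe only part of the equivariant cohomology, and the full form of~\cite[Question~4]{PEC} remains open.
We close with three more specific problems.

\begin{question}
For $n\ge2$, with what multiplicities do the primes of Theorem~\ref{thm:odd} divide the greatest common divisor of $I(r)$?
\end{question}

\begin{question}
Which classes in $H^*_{\so(3)}(\vrm{S^2}{r};\Q)$ are annihilated by a power of $p$?
These are the classes that Theorem~\ref{thm:S2} does not detect.
\end{question}

\begin{question}
Does the \v{C}ech half of Theorem~\ref{thm:main} hold for closed sets with infinitely many components?
By Theorem~\ref{thm:pairs}, it would suffice to show that the projection $Z(X,-X;\pi-r)\to\cechm{X}{r}$ is always a $G$-equivalence.
\end{question}

\end{document}
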